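\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
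\newcommand{\bL}{\boldsymbol{\Lambda}}

\begin{document}

\title{The Dynamic Polar Decomposition\\ from a Single Change of Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haller's dynamic polar decomposition factors a linear process into a
rotational process and a spin-free stretch, placed either on the right or
on the left. The result is immediate when the generator of the process is
symmetric. Here we reduce the general case to this one by a single
rotating frame, common to all initial times. The dynamic rotation and
both dynamic stretches then arise by regrouping a product of three
matrices, just as the classic polar factors arise from the singular value
decomposition. Their differential equations and the objectivity of the
left stretch are read off from the same product. Uniqueness takes one
application of the product rule, and holds for each of the two
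factorizations separately.
\end{abstract}

\section{Introduction}

The deformation gradient $\bF_\tau^t$ of a continuum between the times
$\tau$ and $t$ has the polar decompositions
$\bF_\tau^t=\bR_\tau^t\bU_\tau^t=\bV_\tau^t\bR_\tau^t$ into a rotation
and a positive definite stretch. A familiar way to obtain both at once is
to regroup a singular value decomposition (see, e.g., Horn and Johnson
\cite{horn}):
\begin{equation}
\bF=\bP_2\bL\bP_1^T\quad\Longrightarrow\quad
\bR=\bP_2\bP_1^T,\quad \bU=\bP_1\bL\bP_1^T,\quad \bV=\bP_2\bL\bP_2^T.
\label{eq:svd}
\end{equation}
The two stretches need no separate study, because they are orthogonal
conjugates of the same matrix $\bL$.

Polar rotations, however, do not compose in time: $\bR_s^t\bR_\tau^s$
generally differs from $\bR_\tau^t$. This led Haller \cite{haller} to the
\emph{dynamic polar decomposition} (DPD), in which the rotations do
compose, and symmetry is required of the rate of the stretch instead of
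the stretch itself. His Theorem 1 establishes the DPD for any linear
process, and his Theorem 2 specializes it to $\bF_\tau^t$ and adds
objectivity. The DPD has since been used in the detection of coherent
vortices (see, e.g., Harms et al.\ \cite{harms}).

The only proof of the full statement known to us is the one in Appendices
B and C of \cite{haller}. It is elementary, but treats the claims one at
a time. An unknown right factorization is first substituted into the
skew-symmetric and symmetric parts of the generator, producing two
initial value problems for each $\tau$. A time-reversal computation then
produces a third problem for the left stretch, and uniqueness is deduced
from the unique solvability of these problems. For objectivity, the spin
and the rate of strain are transformed to a new frame, and the
differential equations are verified again there.

Here we replace these computations by the pattern \eqref{eq:svd}. We
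write an arbitrary linear process as
\begin{equation}
\bT_\tau^t=\bZ(t)\,\bS_\tau^t\,\bZ^T(\tau),
\label{eq:normal}
\end{equation}
with one curve of rotations $\bZ$ and a process $\bS_\tau^t$ whose
generator is symmetric. The factors of the DPD are then
\begin{equation}
\bO_\tau^t=\bZ(t)\bZ^T(\tau),\qquad
\bM_\tau^t=\bZ(\tau)\bS_\tau^t\bZ^T(\tau),\qquad
\bN_\tau^t=\bZ(t)\bS_\tau^t\bZ^T(t).
\label{eq:factors}
\end{equation}
The theorem concerns the $t$-derivative of $\bM_\tau^t$ and the
$\tau$-derivative of $\bN_\tau^t$. In both cases, \emph{the conjugating
rotation does not depend on the variable of differentiation}, so the
required properties are inherited from $\bS_\tau^t$. A change of observer
alters $\bZ$ and leaves $\bS_\tau^t$ intact, which gives objectivity. The
frame $\bZ$ itself is classical; we discuss its origins in Remark
\ref{rem:prior}.

\section{Dynamic Polar Decomposition (DPD)}

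All times range over an interval $J\subset\mathbb{R}$, possibly the whole
line, in which we fix a point $t_0$. All matrices are real and
$n\times n$.

\begin{defn}
A \emph{linear process} is a $C^1$ family of matrices $\bT_\tau^t$ with
$\bT_t^t=\bI$ and $\bT_\tau^t=\bT_s^t\bT_\tau^s$ for all $\tau,s,t\in J$.
\end{defn}

The definition gives $(\bT_\tau^t)^{-1}=\bT_t^\tau$, and hence
$\bT_\tau^t=\bY(t)\bY^{-1}(\tau)$ with $\bY(t)=\bT_{t_0}^t$.
Differentiation yields the usual forward and backward equations
\begin{equation}
\partial_t\bT_\tau^t=\bA(t)\bT_\tau^t,\qquad
\partial_\tau(\bT_\tau^t)^T=-\bA^T(\tau)(\bT_\tau^t)^T,
\label{eq:fb}
\end{equation}
where the continuous matrix $\bA=\dot{\bY}\bY^{-1}$ is the
\emph{generator} of the process.

\begin{defn}
A $C^1$ family $\bK_\tau^t$ of invertible matrices is
\begin{description}
\item[(i)] \emph{rotational} if its values lie in $SO(n)$;
\item[(ii)] \emph{irrotational in $t$} if
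$(\partial_t\bK_\tau^t)(\bK_\tau^t)^{-1}$ is always symmetric, and
\emph{irrotational in $\tau$} if
$(\partial_\tau\bK_\tau^t)(\bK_\tau^t)^{-1}$ is always symmetric.
\end{description}
\end{defn}

\begin{example}
\label{ex:sym}
If $\bA(t)$ is symmetric for all $t$, then \eqref{eq:fb} says that
$\bT_\tau^t$ is irrotational in $t$ and that its transpose is
irrotational in $\tau$. The decomposition below then holds with
$\bO_\tau^t=\bI$ and $\bM_\tau^t=\bN_\tau^t=\bT_\tau^t$.
\end{example}

The following is Theorem 1 of Haller \cite{haller}, with uniqueness
stated in a slightly stronger form.

\begin{thm}[Dynamic Polar Decomposition]
\label{thm:dpd}
Let $\bT_\tau^t$ be a linear process.
\begin{description}
\item[(i)] There is a rotational linear process $\bO_\tau^t$ such that
\begin{equation}
\bT_\tau^t=\bO_\tau^t\bM_\tau^t=\bN_\tau^t\bO_\tau^t,
\label{eq:dpd}
\end{equation}
with $\bM_\tau^t$ irrotational in $t$ and $(\bN_\tau^t)^T$ irrotational
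in $\tau$. The singular values of $\bM_\tau^t$ and $\bN_\tau^t$ are those
of $\bT_\tau^t$.

\item[(ii)] The matrices
$\bA^{\pm}(t)=\frac12\left[(\partial_t\bT_\tau^t)\bT_t^\tau
\pm(\bT_t^\tau)^T(\partial_t\bT_\tau^t)^T\right]$
do not depend on $\tau$. The three factors equal $\bI$ at $t=\tau$ and
satisfy
\begin{equation}
\begin{aligned}
\partial_t\bO_\tau^t&=\bA^-(t)\bO_\tau^t,\\
\partial_t\bM_\tau^t&=\left[\bO_t^\tau\bA^+(t)\bO_\tau^t\right]\bM_\tau^t,\\
\partial_\tau(\bN_\tau^t)^T&=-\left[\bO_\tau^t\bA^+(\tau)\bO_t^\tau\right](\bN_\tau^t)^T.
\end{aligned}
\label{eq:odes}
\end{equation}

\item[(iii)] Each of the two factorizations in \eqref{eq:dpd} is unique
by itself. This remains true if the rotation factor is only required to
be a rotational family equal to $\bI$ at $t=\tau$.
\end{description}
\end{thm}

\begin{proof}
See Appendix A.
\end{proof}

\begin{rem}
Irrotationality is defined in \cite{haller} with the $t$-derivative only,
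whereas the equation stated and proved there for $(\bN_\tau^t)^T$
involves the $\tau$-derivative. We have made the variable explicit,
because the theorem is false with the other choice. Indeed, in Example
\ref{ex:sym}, uniqueness of the first factorization forces
$\bN_\tau^t=\bT_\tau^t$. If $(\bN_\tau^t)^T$ were irrotational in $t$,
then $\bH=\bT_t^\tau\bA(t)\bT_\tau^t$ would always be symmetric. Its
derivative $\partial_\tau\bH=\bA(\tau)\bH-\bH\bA(\tau)$ would be both
symmetric and skew-symmetric, hence zero. Thus $\bH=\bA(t)$ would commute
with every $\bA(\tau)$, which fails for
$\bA(t)=\left(\begin{smallmatrix}1&t\\ t&-1\end{smallmatrix}\right)$.
\end{rem}

\begin{rem}
Beyond the rules of differentiation, our proof needs one analytic fact: a
linear system with a continuous, skew-symmetric coefficient matrix
$\bW(t)$ has a fundamental solution. No proof can avoid establishing or
using this fact. To see why, let $\bA$ be twice the strictly upper
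triangular part of $\bW$. The process generated by $\bA$ is found by
finitely many integrations, and $\bA^-=\bW$, so \eqref{eq:odes} exhibits
such a fundamental solution.
\end{rem}

\section{DPD of the deformation gradient}

Let $\bx(t)$, $t\in J$, be a trajectory of a velocity field $\bv(\bx,t)$,
with $\bv$ and $\nabla\bv$ continuous. The deformation gradient
$\bF_\tau^t$ along this trajectory is the linear process with generator
$\nabla\bv(\bx(t),t)$. The skew-symmetric part of $\nabla\bv$ is the spin
$\bW$, and its symmetric part is the rate of strain $\bD$. A change of
observer is a coordinate change
\begin{equation}
\bx=\bQ(t)\mathbf{y}+\mathbf{b}(t),\qquad \bQ(t)\in SO(n),
\label{eq:observer}
\end{equation}
with $\bQ$ and $\mathbf{b}$ of class $C^1$. A tilde marks quantities
computed in the $\mathbf{y}$ frame. We can now state Theorem 2 of Haller
\cite{haller}.

\begin{thm}[DPD of the deformation gradient]
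\label{thm:F}
\leavevmode
\begin{description}
\item[(i)] There is a unique decomposition
$\bF_\tau^t=\bO_\tau^t\bM_\tau^t=\bN_\tau^t\bO_\tau^t$ with the
properties listed in Theorem \ref{thm:dpd}(i).

\item[(ii)] We have $\bN_\tau^t=(\bM_t^\tau)^{-1}$. The principal
stretches and principal strain axes of $\bM_\tau^t$ are those of
$\bU_\tau^t$, and the same holds for $\bN_\tau^t$ and $\bV_\tau^t$.

\item[(iii)] The factors solve \eqref{eq:odes} with
$\bA^-(t)=\bW(\bx(t),t)$ and $\bA^+(t)=\bD(\bx(t),t)$.

\item[(iv)] The left stretch $\bN_\tau^t$ is objective. More precisely,
under \eqref{eq:observer},
\begin{equation}
\tilde{\bO}_\tau^t=\bQ^T(t)\bO_\tau^t\bQ(\tau),\quad
\tilde{\bM}_\tau^t=\bQ^T(\tau)\bM_\tau^t\bQ(\tau),\quad
\tilde{\bN}_\tau^t=\bQ^T(t)\bN_\tau^t\bQ(t).
\label{eq:laws}
\end{equation}
\end{description}
\end{thm}

\begin{proof}
See Appendix B.
\end{proof}

\begin{rem}
\label{rem:prior}
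[\emph{Connections with prior work}] Both theorems are due to Haller
\cite{haller}. The frame $\bZ$, which turns with the spin, is the
Zaremba--Jaumann corotational frame, used by Noll \cite{noll} and by
Rubinstein and Atluri \cite{rubinstein}. Removing the skew-symmetric part
of a coefficient matrix by such a rotation is also an old idea. According
to Remark 8 of \cite{haller}, a theorem of Epstein \cite{epstein}, once
extended to all initial times, gives the first factorization in
\eqref{eq:dpd} and the first two equations in \eqref{eq:odes}, without
uniqueness. A similar device removes plastic spin in Gurtin and Anand
\cite{gurtin}. Formula \eqref{eq:normal} is a kinematic similarity in the
standard sense (Coppel \cite{coppel}), and the product rule
\eqref{eq:product} used below for uniqueness also underlies Haller's
computation. Our contribution is to apply one frame at both ends of the
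time interval and to regroup as in \eqref{eq:factors}. Unlike
$\bM_\tau^t$ and $\bN_\tau^t$, the middle factor $\bS_\tau^t$ is always a
process. It therefore obeys both equations in \eqref{eq:fb}, and these
become the two stretch equations.
\end{rem}

\section{Conclusions}

The DPD is the trivial decomposition of Example \ref{ex:sym}, viewed from
a rotating frame. Its construction requires one initial value problem,
posed at one initial time, and one computation of a generator. No
differential equation has to be solved for either stretch, and no theorem
on uniqueness or parameter dependence for differential equations is used.
The left decomposition needs no argument of its own, and objectivity
follows without transforming the spin or the rate of strain.

\section{Appendix A: Proof of Theorem \ref{thm:dpd}}

\emph{The frame.} By \eqref{eq:fb}, we have
$\bA^\pm=\frac12(\bA\pm\bA^T)$, which does not involve $\tau$. Let $\bZ$
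be a solution\footnote{Explicitly, $\bZ=\sum_{k\ge0}\bZ_k$, with
$\bZ_0=\bI$ and $\bZ_{k+1}(t)=\int_{t_0}^t\bA^-\bZ_k\,ds$ (the
Peano--Baker series). On any compact subinterval of $J$ containing $t_0$,
induction gives $\|\bZ_k(t)\|\le(c|t-t_0|)^k/k!$ with $c=\max\|\bA^-\|$.
The series therefore converges uniformly there, and
$\bZ(t)=\bI+\int_{t_0}^t\bA^-\bZ\,ds$. If $\bT_\tau^t$ is of class $C^r$,
then so are $\bZ$ and the factors \eqref{eq:factors}.} of
$\dot{\bZ}=\bA^-\bZ$, $\bZ(t_0)=\bI$. Since $\dot{\bZ}^T=-\bZ^T\bA^-$,
the product $\bZ^T\bZ$ is constant and equal to $\bI$. Thus
$\bZ(t)\in SO(n)$ by continuity of the determinant. The family
$\bS_\tau^t=\bZ^T(t)\bT_\tau^t\bZ(\tau)$ is then a linear process
satisfying \eqref{eq:normal}. Its generator $\bG$ is symmetric, because
\[
\partial_t\bS_\tau^t
=\bZ^T(t)\left[\bA(t)-\bA^-(t)\right]\bT_\tau^t\bZ(\tau)
=\bG(t)\bS_\tau^t,\qquad \bG=\bZ^T\bA^+\bZ .
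\]

\emph{The factors.} Define $\bO_\tau^t$, $\bM_\tau^t$ and $\bN_\tau^t$ by
\eqref{eq:factors}. Then $\bO_\tau^t$ is a rotational process, and both
products in \eqref{eq:dpd} equal
$\bZ(t)\bS_\tau^t\bZ^T(\tau)=\bT_\tau^t$. The singular values agree
because $\bO_\tau^t$ is orthogonal. Now write the two equations
\eqref{eq:fb} for $\bS_\tau^t$, and conjugate the first by $\bZ(\tau)$
and the second by $\bZ(t)$:
\[
\partial_t\bM_\tau^t=\left[\bZ(\tau)\bG(t)\bZ^T(\tau)\right]\bM_\tau^t,
\qquad
\partial_\tau(\bN_\tau^t)^T=-\left[\bZ(t)\bG(\tau)\bZ^T(t)\right](\bN_\tau^t)^T.
\]
Both brackets are symmetric, which proves (i). With $\bG=\bZ^T\bA^+\bZ$
inserted, these are the last two equations in \eqref{eq:odes}. The first
is $\dot{\bZ}=\bA^-\bZ$ multiplied on the right by $\bZ^T(\tau)$. The
values at $t=\tau$ are clear from \eqref{eq:factors}, so (ii) holds.

\medskip
\emph{Uniqueness.} For a $C^1$ curve $\bP$ of rotations and a $C^1$ curve
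$\bK$ of invertible matrices, the product rule gives
\begin{equation}
(\bP\bK)'(\bP\bK)^{-1}=\bP'\bP^T+\bP\left(\bK'\bK^{-1}\right)\bP^T.
\label{eq:product}
\end{equation}
If $\bK$ and $\bP\bK$ are both irrotational, then $\bP'\bP^T$ is
symmetric. It is also skew-symmetric, since $\bP\bP^T=\bI$. Hence $\bP$
is constant.

Given another right factorization $\bT=\hat{\bO}\hat{\bM}$, apply this in
the variable $t$ to $\hat{\bM}=(\hat{\bO}^T\bO)\bM$. Given another left
factorization $\bT=\hat{\bN}\hat{\bO}$, apply it in the variable $\tau$
to $\hat{\bN}^T=(\hat{\bO}\bO^T)\bN^T$. In either case, the rotation in
parentheses keeps the value $\bI$ that it has at $t=\tau$. The two
factorizations therefore coincide, which proves (iii). \qed

\section{Appendix B: Proof of Theorem \ref{thm:F}}

Statements (i) and (iii) are Theorem \ref{thm:dpd} for
$\bT_\tau^t=\bF_\tau^t$. For (ii), formula \eqref{eq:factors} gives
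$\bN_\tau^t\bM_t^\tau=\bZ(t)\bS_\tau^t\bS_t^\tau\bZ^T(t)=\bI$, while the
orthogonality of $\bO$ gives $\bM^T\bM=\bF^T\bF=\bU^2$ and
$\bN\bN^T=\bF\bF^T=\bV^2$.

For (iv), the chain rule and \eqref{eq:normal} yield
\[
\tilde{\bF}_\tau^t=\bQ^T(t)\bF_\tau^t\bQ(\tau)
=\tilde{\bZ}(t)\,\bS_\tau^t\,\tilde{\bZ}^T(\tau),
\qquad \tilde{\bZ}:=\bQ^T\bZ .
\]
In deducing Theorem \ref{thm:dpd}(i) from \eqref{eq:normal}, we used only
that $\bZ$ is a $C^1$ curve of rotations and that $\bS_\tau^t$ is a
process with symmetric generator. The unique DPD of $\tilde{\bF}_\tau^t$
is therefore \eqref{eq:factors} with $\bQ^T\bZ$ in place of $\bZ$, and
this is \eqref{eq:laws}. \qed

\end{document}
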